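# Spherical caps through the hemisphere: a uniform trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet spectrum of spherical caps as the opening angle $\theta_0$ passes through $\pi/2$. The known trace formula for caps is formal, diverges at the hemisphere and does not describe larger caps. We derive one formula for all three cases and prove a remainder estimate that is uniform in $\theta_0$. With $k$ the wave number and $X=k\cos^2\theta_0$, the geodesic polygons have amplitudes of order $X^{1/2}$. The remainder is $O(1+X^{1/8})$ up to the hemisphere and $O(1+X^{1/3})$ beyond it. Each further JWKB correction lowers the first of these exponents. We also find the complete $1/k$ correction of each orbit family in closed form and show that it is a pure phase.

## 1. Introduction

Short waves follow rays, and the fluctuations of a spectrum follow the rays that close. The weight of a closed ray depends on how many of its neighbours close with it. When a parameter is tuned so that more rays become periodic, the usual weights diverge and a uniform approximation must replace them.

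Spherical caps are a simple example with both curvature and boundary. Søndergaard and Guhr [1] wrote their spectral fluctuations as a sum over geodesic polygons, of the type found in [2, 3], and added a first JWKB (Jeffreys–Wentzel–Kramers–Brillouin) correction. They gave no error estimate. Their sum diverges at the hemisphere, for which they needed a second formula.

Here we prove a trace formula that holds before, at and beyond the hemisphere. Its error bound includes the whispering gallery orbits, which accumulate at the boundary. We also correct two statements of [1], one on complementary caps and one on the first correction.

Formal uniform approximations for broken symmetries were developed in [4–7], and our diameter term contains a modulation factor in the sense of Creagh [4]. For a fixed domain, open sets of periodic rays are treated at leading order in [8, 9]. The splitting of hemisphere levels by Robin conditions is analysed in [10, 11]. Freitas and Salavessa [12], following [13], recently bounded the radial counting function of a cap from above by a phase measured from the equator. We also start from the equator, but need a full expansion with derivatives. To our knowledge, no trace formula for caps with a remainder uniform through the hemisphere has been given before.

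Section 2 collects the classical quantities. Section 3 introduces the exact scattering phase and its asymptotics, from which section 4 derives the trace formula. Section 5 treats the hemisphere and compares with [1]. Corrections follow in section 6 and a discussion in section 7. The estimates are proved in the appendices.

## 2. Classical quantities: geodesic polygons

We fix the notation in section 2.1, list the closed orbits in section 2.2 and introduce the scales near glancing incidence in section 2.3.

### 2.1. Notation

The cap is the region $\theta<\theta_0$ of the unit sphere, with $\eta\le\theta_0\le\pi-\eta$ for a fixed $\eta>0$. We write the Dirichlet eigenvalues as $l(l+1)$ and put

$$k=l+\tfrac12,\qquad \delta=\tfrac{\pi}{2}-\theta_0,\qquad \sigma=\operatorname{sign}\delta,\qquad X=k\cos^2\theta_0 .$$

The levels are $k_{jm}$, with radial number $j\ge1$ and angular momentum $m\in\mathbb Z$. Let $f$ be a real Schwartz function whose transform $\hat f(t)=\int f(x)e^{ixt}dx$ is supported in $[-T,T]$. The smoothed density of states is

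$$\rho_f(k)=\sum_{j,m}f(k_{jm}-k).$$

We also fix a smooth monotone function $w$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Constants may depend on $\eta$, $f$, $w$ and the order of an expansion, but not on $k$ or $\theta_0$. The symbol $\asymp$ means equality up to such constants.

### 2.2. Orbit quantities

A unit-speed geodesic has a conserved angular momentum $\mu=\cos\psi$. It crosses the boundary if $|\mu|<\sin\theta_0$. Let $\chi\in(0,2\pi)$ be the length of its chord in the cap. Let $2\alpha$, with $0<\alpha<\pi$, be the azimuth gained along the chord, modulo $2\pi$. Spherical trigonometry gives

$$\cos\frac\chi2=\frac{\cos\theta_0}{\sin\psi},\qquad \cos\alpha=\cot\theta_0\cot\psi,\qquad \sin\frac\chi2=\sin\theta_0\sin\alpha. \tag{1}$$

For $\theta_0>\pi/2$ the chords are major arcs.

The closed family $(n,M)$, with $0<M<n$, has $\alpha=\pi M/n$ and length $n\chi$. We call it a *diameter* if $n=2M$ and a *polygon* otherwise. Its amplitude will be

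$$A_{nM}=\chi\,|\cos\theta_0|\left(\frac{k\sin(\chi/2)}{\pi n\,|\cos(\chi/2)|^3}\right)^{1/2}. \tag{2}$$

Only orbits with $n\chi\le T$ matter. By (1) they have $\chi\asymp1/n$, and each $n$ admits boundedly many $M$. For polygons $|\cos(\chi/2)|$ is bounded below: if $\chi\ge\pi/2$, then $n$ is bounded and $|\cos(\chi/2)|\ge\sin\theta_0|\cos\alpha|$. Hence polygons obey

$$A_{nM}=O(X^{1/2}n^{-2}). \tag{3}$$

### 2.3. Scales near glancing

For $\mu=m/k$ we define

$$u=\sqrt{\sin^2\theta_0-\mu^2}=\cos\theta_0\tan\frac\chi2,\qquad \gamma=\frac{u}{u+|\delta|},\qquad \varepsilon=1-\gamma,\qquad P=ku^2,\qquad \Lambda=P\gamma .$$

Then $P\asymp k\sin\theta_0-|m|$ and $\sin(\chi/2)\asymp\sin\alpha\asymp\gamma$. The large parameter of the JWKB method will be $\Lambda$.

## 3. The exact scattering phase

We construct travelling waves in section 3.1 and obtain an exact resonance condition in section 3.2. Its asymptotics are stated in section 3.3.

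### 3.1. Travelling waves

In terms of the latitude $\beta=\pi/2-\theta$, the cap is $\delta<\beta<\pi/2$. The ansatz $(\cos\beta)^{-1/2}v(\beta)e^{im\phi}$ gives

$$v''+\left[k^2-(m^2-\tfrac14)\sec^2\beta\right]v=0. \tag{4}$$

For real $m$ with $|m|\le k$ we use the classical solution

$$v=e^{ik\beta}\,{}_2F_1\!\left(\tfrac12+m,\tfrac12-m;k+1;\tfrac12(1+i\tan\beta)\right).$$

It is holomorphic for $|\mathrm{Re}\,\beta|<\pi/2$, $\mathrm{Im}\,\beta\ge0$, and behaves like $e^{ik\beta}$ as $\mathrm{Im}\,\beta\to\infty$. On the real axis $\overline{v(\beta)}=v(-\beta)$. Integrating (4) against $\bar v$ along the ray $\beta+is$ gives

$$-i\bar v v'(\beta)=\int_0^\infty\Big(|v'|^2+\big[k^2-(m^2-\tfrac14)\sec^2(\beta+is)\big]|v|^2\Big)ds. \tag{5}$$

At $\beta=0$ the right side is positive. So the conserved flux $\mathrm{Im}(\bar vv')$ is positive, $v$ has no real zeros, and

$$\Phi(\beta)=\mathrm{Im}\int_0^\beta \frac{v'}{v}\,d\beta$$

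is odd and increasing. For $0<\beta<\pi/2$ we have $\mathrm{Im}\sec^2(\beta+is)>0$. The imaginary part of (5) therefore shows that $|v|$ increases on this interval when $|m|\ge1$.

### 3.2. Resonance condition and duality

For integer $m$, the behaviour of ${}_2F_1$ at infinity [14, §15.8] gives $\Phi(\pi/2)\equiv\frac\pi2(k+\frac12-|m|)$ modulo $\pi$. The real solution

$$U=|v|\sin\big(\Phi(\pi/2)-\Phi(\beta)\big)$$

is $o(|v|)$ at the pole, so it is the regular one. By Sturm's theorem, the number of levels $k_{jm}\le k$ with given $m$ is $\lfloor J\rfloor$, where $\pi J=\Phi(\pi/2)-\Phi(\delta)$. The known hemisphere levels $|m|+2j-\frac12$ fix the multiple of $\pi$, and we find

$$J=\tfrac12\left(k+\tfrac12-|m|\right)-\Phi(\delta)/\pi .$$

Thus $k_{jm}$ solves $J=j$. No level has $k_{jm}\le|m|$, by comparison with the sphere. In the language of scattering quantization [1, 15], the resonance condition is

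$$\Theta(k,m):=\pi\left(k+\tfrac12-m\right)-2\Phi(\delta)\in2\pi\mathbb Z . \tag{6}$$

Since $\Phi$ is odd, the function $\tilde J$ of the complementary cap satisfies

$$J+\tilde J=k+\tfrac12-|m|. \tag{7}$$

The counting functions $\lfloor J\rfloor$ and $\lfloor\tilde J\rfloor$ are both nondecreasing in $k$. So (7) shows that each $m$ has fewer than three levels in any interval $(k,k+1]$.

### 3.3. Uniform JWKB asymptotics

Appendix A defines explicit functions $\Theta_0,\Theta_1,\dots$. The first two are

$$\Theta_0=k\chi-2m\alpha+\frac\pi2,\qquad \Theta_1=\frac{b_1}{k},\qquad b_1=-\frac{\cot(\chi/2)}{12}\left[3+\cot^2\psi\left(1+\frac{5}{\sin^2(\chi/2)}\right)\right]. \tag{8}$$

We write $\Theta^{(K)}=\Theta_0+\dots+\Theta_K$ and prove the following there.

**Lemma.** *For each $K\ge0$ there is $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$ and every derivative $\partial^s$ of order $s\ge0$ in $(k,m)$,*

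$$\partial^s\big(\Theta-\Theta^{(K)}\big)=O\big(\varepsilon\Lambda^{-2K-1}P^{-s}\big). \tag{9}$$

Direct differentiation gives

$$\partial_k\Theta_0=\chi,\qquad \partial_m\Theta_0=-2\alpha,\qquad \partial_m^2\Theta_0=\frac{2\cos\theta_0}{ku\sin^2\psi}. \tag{10}$$

The other second derivatives are $-\mu$ and $\mu^2$ times the last one. Denoting derivatives by subscripts, we obtain for large $\Lambda$

$$\sigma\Theta_{mm}\asymp\varepsilon\Lambda P^{-2},\qquad \partial^s\Theta=O(\varepsilon\Lambda P^{-s})\quad(s\ge2). \tag{11}$$

Moreover $\Theta_k\asymp\gamma$ if $\delta\ge0$, and $\Theta_k\asymp1$ if $\delta<0$.

## 4. The spectral density

We separate the glancing modes in section 4.1 and apply Poisson summation to the rest in section 4.2. Polygons and diameters are evaluated in sections 4.3 and 4.4, and the result is collected in section 4.5. All terms are bounded for bounded $k$, so we take $k$ large.

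### 4.1. Glancing modes and great circles

We use two cut-offs $W_c\le W$ in $m$, both zero for $|m|\ge k\sin\theta_0$. The zone $W_c>0$ is called central. Fix a large $C_1$, and then a large $X_0$.

- If $X>X_0$, choose $\Lambda_*$ between a large constant and $X^{1/2}$, taking it constant when $\delta<0$. Put $W=w(u/u_*)$ with $u_*=|\cos\theta_0|(\Lambda_*/X)^{1/3}$. With $u_1=C_1|\delta|$, put $W_c=w(u/u_1)$ if $u_1\le1/10$, and $W_c=0$ otherwise. Let $\mathcal E=\Lambda_*$ for $\delta>0$ and $\mathcal E=X^{1/3}$ for $\delta<0$.
- If $X\le X_0$, put $W=W_c=w(u/u_1)$, where $u_1=C_2k^{-1/2}\ge C_1|\delta|$ and $C_2$ is large. Let $\mathcal E=1$.

The lemma applies on the support of $W$. For $\delta\ge0$, the modes weighted by $1-W$ contribute $O(\mathcal E)$ to $\rho_f$ (appendix B.1).

For $\delta<0$ some great circles never meet the boundary. The same modes then contribute (appendix B.6)

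$$2k(1-\sin\theta_0)\hat f(0)+\rho_{\rm free}+O(\mathcal E),$$

where

$$\rho_{\rm free}=4k(1-\sin\theta_0)\sum_{M\ge1}(-1)^M\,\mathrm{Re}\big[\hat f(2\pi M)e^{2\pi iMk}\big]. \tag{12}$$

We set $\rho_{\rm free}=0$ for $\delta\ge0$.

### 4.2. Poisson summation

For the remaining modes, (6) may be linearized around $k$ at a total cost $O(1)$ (appendix B.2). Poisson summation over the roots of the linearized condition gives

$$\sum_{j,m}Wf(k_{jm}-k)=\frac1{2\pi}\sum_m\sum_{n\in\mathbb Z}W\,\Theta_k\,\hat f(n\Theta_k)\,e^{in\Theta}+O(1).$$

We have $\Theta_k=\chi+O(1/(\Lambda P))$, and $\chi$ is monotone in $|m|$. Hence the term $n=0$ equals $\hat f(0)\int\chi\,dm/2\pi+O(\mathcal E)$, integrated over $|m|<k\sin\theta_0$.

For $\delta\ge0$, write $\chi=2\int_\delta(1-\mu^2\sec^2\beta)^{-1/2}d\beta$, taken up to the turning point. Integrating over $m$ first gives $\int\chi\,dm/2\pi=k(1-\cos\theta_0)$. For $\delta<0$, the complementary chord has length $2\pi-\chi$, and we get $k(1-\cos\theta_0)-2k(1-\sin\theta_0)$. Together with section 4.1, the smooth part is $k(1-\cos\theta_0)\hat f(0)$ in both cases.

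A second Poisson summation turns the terms $n\ne0$ into

$$\frac1\pi\,\mathrm{Re}\sum_{n\ge1}\sum_{M\in\mathbb Z}\int W\,\Theta_k\,\hat f(n\Theta_k)\,e^{i(n\Theta+2\pi Mm)}dm . \tag{13}$$

### 4.3. The polygons

For a phase function $\Xi(k,m)$, let $m_*$ solve $n\Xi_m+2\pi M=0$ in the support of $W$. We define

$$\mathcal P[\Xi]=\sum_{n\ge1}\sum_{2M\ne n}W\,\Xi_k\sqrt{\frac{2}{\pi n|\Xi_{mm}|}}\;\mathrm{Re}\Big[\hat f(n\Xi_k)\,e^{i(n\Xi+2\pi Mm+\sigma\pi/4)}\Big]_{m=m_*}, \tag{14}$$

omitting terms that have no such $m_*$. Appendix B.3 shows that the terms of (13) with $2M\neq n$ add up to $\mathcal P[\Theta]+O(\mathcal E)$. For $X\le X_0$ they add up to $O(1)$, and $\mathcal P$ is absent.

For $\Xi=\Theta_0$, stationarity means $\alpha=\pi M/n$, and (10) gives the amplitude (2). Including $\Theta_1$ in the phase leads to

$$\rho_{\rm poly}=\sum_{\substack{0<M<n\\2M\ne n}}w\!\left(X^{7/24}\left|\tan\frac\chi2\right|\right)A_{nM}\,\mathrm{Re}\Big[\hat f(n\chi)\exp i\Big(n\chi k+\frac{n\pi}2+\frac{\sigma\pi}4+\frac{nb_1}{k}\Big)\Big], \tag{15}$$

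which is zero at the hemisphere.

### 4.4. The diameters

For $n=2M$ the exponential in (13) is $(-1)^Me^{2\pi iMk}e^{-4iM\Phi(\delta)}$. It becomes independent of $m$ as $\delta\to0$, which is why stationary phase fails there. We instead map $\Phi$ to the normal form $k\delta\sqrt{1-t^2}$ and meet the function

$$B(x)=\int_{-1}^1e^{-ix\sqrt{1-t^2}}dt=2-\pi\mathbf H_1(x)-i\pi J_1(x).$$

Here $\mathbf H_1$ and $J_1$ are the Struve and Bessel functions. By appendices B.3 and B.4, the diameters add up to $\rho_{\rm diam}+O(\mathcal E)$, where

$$\rho_{\rm diam}=\frac{2\theta_0k}{\pi}\sqrt{\frac{\delta}{\tan\delta}}\;\sum_{M\ge1}(-1)^M\,\mathrm{Re}\Big[\hat f(4M\theta_0)\,e^{2\pi iMk}B(4Mk\delta)\Big]. \tag{16}$$

### 4.5. Trace formula

We have arrived at

$$\rho_f=k(1-\cos\theta_0)\hat f(0)+\rho_{\rm diam}+\mathcal P[\Theta]+\rho_{\rm free}+O(\mathcal E). \tag{17}$$

For $\delta>0$ and $X>X_0$ we take $\Lambda_*=X^{1/8}$. Appendix B.5 then gives $\mathcal P[\Theta]=\rho_{\rm poly}+O(X^{1/8})$, and for $\delta<0$ it gives the same with error $O(1)$. For $X\le X_0$, (3) shows that $\rho_{\rm poly}=O(1)$. This proves our main result.

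**Theorem 1.** *Uniformly for $k\ge1$ and $\eta\le\theta_0\le\pi-\eta$,*

$$\rho_f(k)=k(1-\cos\theta_0)\hat f(0)+\rho_{\rm diam}+\rho_{\rm poly}+\rho_{\rm free}+R,$$

*with the terms given by (16), (15) and (12), and with*

$$R=\begin{cases}O(1+X^{1/8}),&\theta_0\le\pi/2,\\ O(1+X^{1/3}),&\theta_0>\pi/2.\end{cases}$$

The perimeter term of Weyl's law is $O(1)$ and is contained in $R$.

## 5. The hemisphere and the earlier formulae

Theorem 1 has two crossover scales, $|\delta|\asymp k^{-1}$ and $|\delta|\asymp k^{-1/2}$. We describe them in turn and then consider large caps.

*Clusters.* At $\delta=0$ we have $B=2$, which gives the hemisphere formula of [1] up to $O(1)$. For bounded $k|\delta|$, Poisson summation turns the theorem into

$$\rho_f(k)=\frac k2\int_{-1}^1\sum_{l\in\mathbb Z}f\Big(l+\frac12+\frac{2k\delta}{\pi}\sqrt{1-t^2}-k\Big)dt+O(1).$$

Each degenerate level opens into a band of width $2k|\delta|/\pi$, with a peak at its outer edge. At $k\approx45$ this width is about $0.46$ for $\theta_0=89.08^\circ$ and $0.025$ for $\theta_0=89.95^\circ$. This explains why [1] found half-integer peaks only at the second angle.

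*Diameters and polygons.* For large $|x|$,

$$B(x)=\sqrt{2\pi/|x|}\;e^{-ix+i\pi\,\mathrm{sign}(x)/4}+O(|x|^{-3/2}). \tag{18}$$

So for $k|\delta|\gg1$, (16) reduces to the amplitude $A_{2M,M}$ of [1], with relative error $O(1/(k|\delta|))$. The polygons stay of order one until $|\delta|\asymp k^{-1/2}$. Past this scale, the amplitude of each fixed polygon dominates the remainder.

*Large caps.* In [1] the spectrum of a large cap is identified with that of its complement through $P_l^m(-x)=\pm P_l^m(x)$. That identity requires integer $l$. The general relation is (7), by which the two caps share a level with the same $m$ only at integer $l$. A large cap has chords of length $\chi>\pi$, the opposite sign $\sigma$, and the additional term (12), which is of order $X$.

## 6. Corrections

Section 6.1 shows how much each JWKB correction improves the whole formula. Section 6.2 determines the first correction of a single family.

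### 6.1. Effect on the remainder

For $\delta>0$, appendix B.5 gives

$$\mathcal P[\Theta]-\mathcal P[\Theta^{(K)}]=O\big(X^{1/2}\Lambda_*^{-2K-1}\big). \tag{19}$$

Balancing this against the error $O(\Lambda_*)$ in (17) yields the following.

**Theorem 2.** *Let $\theta_0<\pi/2$, $K\ge0$ and $X>X_0(K)$. If $\rho_{\rm poly}$ is replaced by $\mathcal P[\Theta^{(K)}]$ with $\Lambda_*=X^{1/(4K+4)}$, then Theorem 1 holds with*

$$R=O\big(X^{1/(4K+4)}\big).$$

*With $\mathcal P[\Theta]$ and $\Lambda_*$ a large constant, it holds with $R=O(1)$.*

For $K=0$ the cut-off affects only $n\gtrsim X^{1/4}$. By (3), removing it costs $O(X^{1/4})$. At a fixed angle below $\pi/2$, this proves the leading formula of [1], summed over $0<M<n$, with remainder $O(k^{1/4})$.

### 6.2. The complete first correction

Fix $\theta_0\neq\pi/2$ and a family $(n,M)$, which may be a diameter. To isolate it, take $g\in C_c^\infty(-\sin\theta_0,\sin\theta_0)$ equal to one near its value of $\mu$. Assume that $0\notin\operatorname{supp}\hat f$, and that no other family has both $\mu\in\operatorname{supp}g$ and its length in $\operatorname{supp}\hat f$. Constants may now depend on $\theta_0$ and $g$.

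Apply Poisson summation in $j$ and $m$ to $\sum g(m/k_{jm})f(k_{jm}-k)$, without linearizing. Up to $O(k^{-\infty})$, this gives the terms

$$\frac1{2\pi}\iint f(k'-k)\,g(m/k')\,\Theta_k\,e^{i(n'\Theta+2\pi M'm)}\,dm\,dk',$$

smoothly restricted to $k'\asymp k$. Here $P\asymp\Lambda\asymp k$. Express $f$ through $\hat f$. For all but finitely many $(n',M')$ the gradient of the total phase is then at least $c(|n'|+|M'|)$, so these terms sum to $O(k^{-\infty})$.

In each remaining term, the $m$-integral is either negligible or equal to $e^{in'\chi k'}$ times a symbol in $k'$. Its convolution with $f$ is negligible unless $n'\chi\in\operatorname{supp}\hat f$. Only $\pm(n,M)$ survive.

We write $\Theta_ke^{in\Theta}=\partial_ke^{in\Theta}/(in)$. With $S=n\Theta_0+2\pi Mm$, stationary phase to second order multiplies the leading term by

$$1+i\left[\frac{nb_1}{k}+\frac{5S'''^2}{24S''^3}-\frac{S''''}{8S''^2}-\frac1{2n\chi k}\right]+O(k^{-2}).$$

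The last term in the bracket comes from differentiating $k^{1/2}$. By (10), $S''=nF(\mu)/k$ with $F=2\cos\theta_0/(a^2u)$ and $a=\sin\psi$. Put $L=F'/F=2\mu/a^2+\mu/u^2$. The two middle terms equal $(2L^2-3L')/(24nkF)$, and

$$2L^2-3L'=-4\mu^2\left(u^{-2}-a^{-2}\right)^2-6a^{-2}-3u^{-2}.$$

Inserting $u=a\sin(\chi/2)$ gives the result.

**Theorem 3.** *Under the assumptions above,*

$$\sum_{j,m}g\Big(\frac m{k_{jm}}\Big)f(k_{jm}-k)=\int_1^\infty f(k'-k)A_{nM}(k')\cos\Big(n\chi k'+\frac{n\pi}2+\frac{\sigma\pi}4+\frac{nb_1+b_2/n}{k'}\Big)dk'+O(k^{-3/2}),$$

*where $b_1$ is given by (8) and*

$$b_2=-\frac1{2\chi}-\frac{\tan(\chi/2)}{48}\left[6+\frac3{\sin^2(\chi/2)}+4\cot^2\psi\,\cot^4\frac\chi2\right].$$

The radial part agrees with [1], whose $I_2$ satisfies $2I_2=b_1+\chi/8$. The shift $\chi/8$ comes from using $\sqrt{l(l+1)}$ in place of $k$.

The remaining part differs from [1]. There the term $S'''^2$ is omitted, and $S''''$ carries a factor $\sqrt i$ that changes the modulus. Theorem 3 shows that the modulus is unchanged at this order. As a check, a diameter has $b_2\approx-3/(16\delta)$ for small $\delta$. This reproduces the Hankel correction $-3i/(8x)$ to (18) at $x=4Mk\delta$. First corrections for the flat disc were studied in [16].

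## 7. Summary and discussion

We obtained one trace formula for small caps, the hemisphere and large caps, with a uniform remainder. The divergence of the earlier formula is resolved by the factor $B(4Mk\delta)$. The single parameter $X$ controls both the polygons and the error. Up to the hemisphere, enough JWKB corrections reduce the error below any positive power of $X$ as $X\to\infty$.

The results concern Dirichlet conditions and angles bounded away from $0$ and $\pi$. We do not claim that the exponents are optimal. For large caps the remainder $X^{1/3}$ comes from rays grazing a concave wall. We expect a penumbra term of that order, as in scattering from a cylinder [17], but have not derived it.

## Appendix A. The JWKB solution

### A.1. The hierarchy

Put $q=1-\mu^2\sec^2\beta$, $p=k\sqrt q$ and $V=\frac14\sec^2\beta$. The function $y=v'/v$ solves $y'+y^2+p^2+V=0$. The formal solution $\sum y_\nu$ has

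$$y_{-1}=ip,\qquad y_0=-\frac{p'}{2p},\qquad y_{\nu+1}=\frac i{2p}\Big(y_\nu'+\sum_{j=0}^\nu y_jy_{\nu-j}\Big),$$

with $V$ added inside the bracket when $\nu=0$. By induction, $y_\nu(-\beta)=(-1)^{\nu+1}y_\nu(\beta)$. We define

$$\Phi_\nu=-i\int_0^\delta y_{2\nu-1}\,d\beta,\qquad \Theta_0=\pi(k+\tfrac12-m)-2\Phi_0,\qquad \Theta_\nu=-2\Phi_\nu\quad(\nu\ge1).$$

Elementary integration gives $\Phi_0=k(\pi-\chi)/2-m(\pi/2-\alpha)$. With $t=\tan\beta$ and $a=\sin\psi$, an integration by parts gives

$$k\Phi_1=-\frac{5q'(\delta)}{48q(\delta)^{3/2}}+\int_0^{\tan\delta}\left[\frac{\mu^2(1+3t^2)}{24q^{3/2}}+\frac1{8q^{1/2}}\right]dt=\frac{\sin\delta}{24}\left[\frac{5\mu^2}{u^3}+\frac{3-2\mu^2}{a^2u}\right].$$

These are the expressions (8).

### A.2. Error along a vertical ray

We use the method of progressive paths [18]. Since $\Phi$ is odd, we may take $\delta\ge0$. On the ray $\beta=\delta+is$ put

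$$\bar s=\min(s,1),\qquad \ell=\frac{u^2}{u+\delta},\qquad d=\ell+\bar s .$$

From $|\cos\beta|^2=\cos^2\delta+\sinh^2s$ we get

$$\mathrm{Re}\,q\ge\frac{u^2+\sinh^2s}{\cosh^2s},\qquad |\mathrm{Im}\,q|=\frac{\mu^2\sin2\delta\,\sinh2s}{2|\cos\beta|^4}.$$

Either $u\asymp1$ or $|\mu|\asymp1$. Together with Taylor's theorem, this shows that $|\arg q|<\pi/2$ and

$$|q|\asymp u^2+\delta\bar s+\bar s^2\asymp(u+\delta+\bar s)\,d .$$

Now move $\beta$ by at most $cd$, and move $k,m$ by complex amounts of size at most $cP$. For small $c$, $q$ changes by a small relative amount. Thus $\mathrm{Re}\,p\asymp|p|$ throughout, and

$$|p|d\asymp\Lambda_s:=k(u+\delta+\bar s)^{1/2}d^{3/2}.$$

The function $\Lambda_s$ is nondecreasing in $s$ and starts at $\Lambda$. Cauchy's estimates on shrinking discs give $y_\nu=O(d^{-1}\Lambda_s^{-\nu})$.

The sum $Y=\sum_{\nu=-1}^{2K}y_\nu$ therefore leaves a residual $E=O(d^{-2}\Lambda_s^{-2K})$ in the Riccati equation. The function $Y+e$ is an exact solution if

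$$e(s)=i\int_s^\infty\exp\Big(2i\int_s^{s'}Y\Big)\,(e^2+E)(s')\,ds'.$$

For large $\Lambda$ we have $\mathrm{Re}(iY)\le-c|p|$. The integral operator thus bounds an integrand $h$ by $C\sup_{s'\ge s}|h/p|$. Hence the map is a contraction on a ball of functions $e=O(d^{-1}\Lambda_s^{-2K-1})$, and its fixed point is holomorphic in $k,m$.

The corresponding solution of (4) decays along the ray, so it is a multiple of $v$. At $s=0$ this gives

$$y(\delta)=Y(\delta)+O(\ell^{-1}\Lambda^{-2K-1}).$$

The same estimate holds at $-\delta$ by reflection.

### A.3. Integration

We have $\Phi(\delta)=\int_0^\delta[y(\beta)+y(-\beta)]\,d\beta/2i$, which continues $\Phi$ holomorphically in $k,m$. The terms $y_\nu$ with even $\nu$ cancel.

Apply A.2 at each point $\beta=\delta-z$ of $[0,\delta]$. There $u(\beta)^2\asymp u^2+\delta z$ and $u(\beta)+\beta\asymp u+\delta$. So $\ell$ and $\Lambda$ are multiplied, up to constants, by $1+\varepsilon z/\ell$ and $(1+\varepsilon z/\ell)^{3/2}$ respectively. The integrated error is at most

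$$C\Lambda^{-2K-1}\int_0^\delta\frac{dz}{\ell\,(1+\varepsilon z/\ell)^{5/2}}\le C\Lambda^{-2K-1}\min\Big(\frac\delta\ell,\frac1\varepsilon\Big)\le C\varepsilon\Lambda^{-2K-1}.$$

This holds on a polydisc of radius $cP$ around $(k,m)$, so Cauchy's estimates give (9).

## Appendix B. Remainder estimates

We split the support of $W$ smoothly into *blocks* on which $u$ lies in a dyadic interval. A block has length $O(P)$ in $m$, and its cut-off has derivatives $O(P^{-s})$. The sums of $\varepsilon\gamma$, $P^{-1}$ and $\Lambda^{-1/2}$ over all blocks are bounded. On the support of $W-W_c$ we have $\varepsilon\asymp1$, $P\asymp X\gamma^2$ and $\Lambda\asymp X\gamma^3$.

### B.1. Counting levels

Let $\delta\ge0$, and let $m_1\ge0$ be an integer at which $\Lambda$ is large. We claim that the interval $[k+x,k+x+1]$ contains $O(\Lambda+|x|)$ levels with $|m|\ge m_1$.

By section 3.2 the total number of levels in that interval is $O(k+|x|)$. This settles the cases $|x|\ge k/2$ and $m_1\le\frac12k\sin\theta_0$.

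Otherwise, min–max applied to (4) gives $k_{j,m+1}^2-k_{jm}^2\ge2m+1$ for $m\ge m_1$. So each $j$ contributes $O(1)$ levels. It also gives $j\le J(k,m_1)+O(1+|x|)$, by section 3.2. Finally $J(k,m_1)=O(\Lambda)$ by (9). Indeed, $\Theta_0-\pi/2$ vanishes at glancing and has slope $O(\gamma)$ over a distance $O(P)$. This proves the claim.

For $X>X_0$, the claim bounds the modes weighted by $1-W$ by $O(\Lambda_*)$. For $X\le X_0$ and either sign of $\delta$, those modes have $|m|\ge k-O(1)$. There are $O(1+|x|)$ of them per unit interval, so they contribute $O(1)$.

### B.2. Linearization

Fix $m$ in a block. For $|x|\le cP$, (11) gives

$$\Theta(k+x,m)=\Theta+x\Theta_k+O(\varepsilon\gamma x^2/P).$$

A level at $k+x$ therefore differs from the corresponding linearized root by $O(\varepsilon\gamma x^2/(P\Theta_k))$. Levels and roots with $|x|\gtrsim P$ contribute $O(P^{-3})$ for each $m$.

The block has $O(P\Theta_k+|x|)$ levels per unit interval. This follows from B.1 if $\Theta_k$ is small, and from section 3.2 otherwise. The error per block is thus $O(\varepsilon\gamma+P^{-2})$, and the total is $O(1)$.

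### B.3. Stationary phase

We use the following standard estimate [19, Theorems 7.7.1 and 7.7.5]. Suppose an amplitude has bounded derivatives and support in a fixed interval. Suppose that, on a neighbourhood of that interval, $|S''|\asymp\lambda\ge1$ and $S^{(s)}=O(\lambda)$ for $s\ge2$. Then the integral against $e^{iS}$ equals its leading stationary-phase term, if there is one, up to $O(\lambda^{-3/2})$.

Consider (13) on a block of $W-W_c$, treating the two signs of $m$ separately where the block is disconnected. Only $n\le T/\Theta_k$ occur. The derivative of the phase $n\Theta+2\pi Mm$ varies by $O(n\gamma)=O(1)$ across the block. For all but $O(1)$ values of $M$ it is therefore at least $c(1+|M-M_0|)$, for a suitable $M_0$. Two integrations by parts bound the sum of all these terms, over $n$ and $M$, by $O(1/P)$.

For the other values of $M$, rescale $m$ by $P$ and apply the estimate with $\lambda=n\Lambda$. The error is $O(\Theta_kP(n\Lambda)^{-3/2})$. Summing over $n$ gives $O(\Lambda^{-1/2})$ if $\delta>0$. If $\delta<0$ it gives $O(P\Lambda^{-3/2})=O(X^{1/3}\Lambda^{-5/6})$. Both sum over the blocks to $O(\mathcal E)$.

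In the central zone $n$ is bounded and $\Theta_m=-\pi+O(1/C_1)$. For $C_1$ large, $|n\Theta_m+2\pi M|\ge|2M-n|$ whenever $2M\ne n$. Those terms have no stationary point there, and they contribute $O(1/P)$ per block.

The only stationary point of a diameter is $m=0$. If $W_c=0$, then $|\delta|\asymp1$, and by (9) and (18) its contribution agrees with (16) up to $O(k^{-1/2})$. Otherwise $m=0$ lies in the central zone, which we treat next.

### B.4. The central part of the diameters

By (9), replacing $\Theta$ with $\Theta_0$ costs $O(P\varepsilon/\Lambda)=O(\varepsilon\gamma)$ per central block. With $x=4Mk\delta$ and $\Phi_0=k\delta r$, it remains to show that

$$\int W_c\,\chi\hat f(2M\chi)\,e^{-ixr}d\mu=2\theta_0\hat f(4M\theta_0)\sqrt{\delta/\tan\delta}\;B(x)+O(1/k). \tag{20}$$

Put $a=\sin\psi$ and $z=\delta/a$, so that $|z|\le1/C_1$. Then $r=aG$, where

$$G=\int_0^1\Big(1-(1-a^2)\frac{\tan^2(az\tau)}{a^2}\Big)^{1/2}d\tau=1-(1-a^2)z^2G_1(a,z),$$

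and $G_1$ is smooth for $0\le a\le1$.

Introduce $t=\operatorname{sign}(\mu)\sqrt{1-r^2}$. The Jacobian is $d\mu/dt=(a/r)(t/\mu)(da/dr)$. It is smooth in $(a,z)$, equals one at $z=0$, and equals $\sqrt{\delta/\tan\delta}$ at $a=1$.

So $h=\chi\hat f(2M\chi)\,d\mu/dt$ is smooth in $(a,z)$ and independent of $a$ at $z=0$. Its value $h_1$ at $a=1$ is the coefficient of $B$ in (20). It follows that $h-h_1=z\,h_2(a)$, where $h_2$ is bounded, $h_2(1)=0$ and $h_2'=O(1+|\delta|/a^2)$. Hence

$$\int W_c(h-h_1)e^{-ixr}dt=2\delta\int\frac{W_c\,G\,h_2}{|t|}\,e^{-ixr}dr .$$

The amplitude on the right has uniformly bounded size and total variation. One integration by parts gives $O(\delta/x)=O(1/k)$. For $\delta=0$ the term vanishes.

Removing $W_c$ from the term containing $h_1$ costs a multiple of

$$\int_0^1(1-W_c)\,e^{-ixr}\frac{r\,dr}{\sqrt{1-r^2}} .$$

This is $O(u_1^2)$ by direct estimation and $O(x^{-2})$ after two integrations by parts. The first bound is $O(1/k)$ when $X\le X_0$, and the second is $O(1/k)$ when $X>X_0$. This proves (20).

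### B.5. Replacing the exact phase

Let $\delta>0$ and $X>X_0$. On $u\ge u_*/2$, interpolate linearly between $\Theta^{(K)}$ and $\Theta$. As in B.3, the stationary points contributing to (14) lie where $\varepsilon\asymp1$.

They satisfy $\pi M/n=\alpha+O(\gamma\Lambda^{-2})$ with $\sin\alpha\asymp\gamma$. Hence $0<M<n$ and $\gamma\asymp1/n$. Consequently

$$\Lambda\asymp X/n^3,\qquad n\lesssim n_*:=(X/\Lambda_*)^{1/3}.$$

Each $n$ has $O(1)$ terms, each of size $O(X^{1/2}n^{-2})$.

By (9) and (11), the stationary point moves by $O(P\Lambda^{-2K-2})$ during the interpolation. The derivative of the stationary value is $n(\Theta-\Theta^{(K)})=O(n\Lambda^{-2K-1})$. The prefactor changes by $O(X^{1/2}n^{-2}\Lambda^{-2K-2})$. Summing over $n\lesssim n_*$ gives (19).

Next interpolate from $\Theta_0$ to $\Theta_0+\Theta_1$. The stationary point moves by $O(P\Lambda^{-2})$. The stationary value therefore changes by $nb_1/k+O(n\Lambda^{-3})$, with $b_1$ taken at the classical orbit. The prefactor changes by $O(X^{1/2}n^{-2}\Lambda^{-2})$.

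For $\Lambda_*=X^{1/8}$ the cut-off $W$ is the one in (15), and

$$\mathcal P[\Theta^{(1)}]-\rho_{\rm poly}=O\big(X^{1/2}\Lambda_*^{-3}+X^{1/2}n_*^{-1}\Lambda_*^{-2}\big)=O(X^{1/8}).$$

For $\delta<0$ there are boundedly many polygons. Each has $\Lambda\asymp X$, and both cut-offs equal one on it. The same argument gives an error $O(X^{-1/2})$.

### B.6. Modes that miss the boundary

Let $\delta<0$ and $X>X_0$; the case $X\le X_0$ was covered in B.1. There are $O(X^{1/3})$ values of $m$ with $W\ne1$ and $|m|<k\sin\theta_0+1$, and each contributes $O(1)$. For the others put $d=|m|-k\sin\theta_0\ge1$. By (7),

$$k_{jm}=|m|+j-\tfrac12+\tilde J(k_{jm},m), \tag{21}$$

so $\tilde J$ is the shift from the corresponding level of the whole sphere.

Let $|m|\le k'\le k+d/2$, which implies $k'\le2k$. Put $\tilde m=\sqrt{m^2-1/4}$ and $Q=\tilde m^2\sec^2\beta-k'^2$. Since $\tilde m-k'\cos\delta\ge d/4$, the function $Q$ has a zero $\beta_t\in(0,|\delta|)$. Moreover $Q\ge ck'd$ on the interval of length $d/(8k'|\delta|)$ ending at $|\delta|$. Thus

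$$I=\int_{\beta_t}^{|\delta|}\sqrt Q\,d\beta\ge c\,(d^3/X)^{1/2}.$$

On $[\beta_t,\pi/2)$ the regular solution $U$ is positive, convex and decreasing. For fixed $\beta_1$ in this range, $U'^2-Q(\beta_1)U^2$ decreases on $(\beta_1,\pi/2)$ to a nonnegative limit. Hence $-U'/U\ge\sqrt Q$.

Since $|v|$ increases, $U/|v|$ decreases and is at most $e^{-I}$ at $|\delta|$. This ratio is the sine of $\Phi(\pi/2)-\Phi(\beta)$, an angle that lies in $(0,\pi)$ and also decreases. The angle is therefore at most $\pi/2$, and

$$\tilde J(k',m)\le\tfrac12e^{-I}.$$

By (21), each level below $k+d/2$ lies within $\frac12e^{-c(d^3/X)^{1/2}}$ of its sphere level. By (7), every sphere level below $k+(d-1)/2$ is matched in this way. The unmatched levels of both spectra contribute $O(d^{-2})$.

Summing over $m$, we may use the sphere's levels at a cost $O(X^{1/3})$. They contribute

$$\sum_{l\ge0}f(l+\tfrac12-k)\big[2(l-k\sin\theta_0)_++O(1)\big]=2k(1-\sin\theta_0)\sum_{l\in\mathbb Z}f(l+\tfrac12-k)+O(1).$$

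Poisson summation gives the expression used in section 4.1.
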